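\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Up}{U^{\ge 0}}
\newcommand{\Um}{U^{\le 0}}

\begin{document}

\title[Homogeneous right coideal subalgebras and their weights]
{Homogeneous right coideal subalgebras of quantized enveloping algebras
and their weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heckenberger and Kolb which, for $q$
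not a root of unity, describes the homogeneous right coideal subalgebras of
$U_q(\gfrak)$ by Weyl group data. A suitable Lusztig automorphism moves any
such subalgebra to a position between a parabolic subalgebra and its Levi
factor, and the theorem can then be read off from weights. The
Heckenberger--Schneider classification for the Borel part, on which the
original proof rests, is not assumed. It is obtained in the same step.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of a quantized enveloping algebra $U=U_q(\gfrak)$, the part of
the Lie subalgebras of $\gfrak$ is played by one-sided coideal subalgebras.
The most accessible of these contain the Cartan part $U^0$ and are called
\emph{homogeneous}. Let $\gfrak$ be complex semisimple, with Weyl group $W$
and simple roots $\Pi$, and assume that $q$ is not a root of unity. The aim of
this paper is a simpler proof of the following result of Heckenberger and Kolb
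\cite[Theorem 3.8]{HK12}.

\medskip

\emph{The homogeneous right coideal subalgebras of $U$ are parametrized by the
triples $(x,u,J)$ with $x,u\in W$, $u^{-1}\le_R x$ and
$J\subseteq\Pi\cap x\Pi$. The subalgebra belonging to $(x,u,J)$ is
$S(U^-[uw_J])\,U^+[uw_Jx]\,U^0$.}

\medskip

In this statement $\le_R$ is the weak order, $w_J$ is the longest element of
the parabolic subgroup $W_J$, and $U^\pm[w]$ are the algebras of De Concini,
Kac and Procesi \cite{DKP95}. It appears below as Theorem \ref{thm:main}.

The problem goes back to Kharchenko and Lara Sagahon, who solved it in type
$A_n$ \cite{KS08}. Kharchenko conjectured in \cite{Kha11} that the Borel part
$\Up$ always has exactly $|W|$ homogeneous right coideal subalgebras.
Heckenberger and Schneider confirmed this by means of the reflection theory of
Nichols algebras and identified these subalgebras as the $U^+[w]U^0$
\cite[Theorem 7.3]{HS13}. Starting from their theorem, Heckenberger and Kolb
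decided when a product $S(U^-[v])U^+[w]U^0$ is an algebra. They shift simple
reflections from $v$ to $w$, analyse the common descents that remain, and
prove the converse by reordering products of subalgebras. Later work, such as
\cite{Voc18} and \cite{LV19}, builds on these results, and we know of no other
proof for general $\gfrak$.

Our proof has one main step, Proposition \ref{prop:key}. Given a homogeneous
right coideal subalgebra $C$, take $w$ of maximal length with
$U^+[w]\subseteq C$. Then $T_w^{-1}(C)$ is again a right coideal. By
maximality it contains $F_\al$ whenever it contains $E_\al$, and this places
it between a parabolic subalgebra and its Levi factor. For $C\subseteq\Up$ the
Levi factor is $U^0$, which gives the theorem of Heckenberger and Schneider.
In general one obtains a necessary condition on $(v,w)$ by asking for which
roots $\beta$ both $\beta$ and $-\beta$ are weights of $C$. The condition is
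also sufficient, because it leaves the algebra generated by
$S(U^-[v])U^+[w]U^0$ too few weights to be larger than this product. The
analysis of descents, the length computations and the reordering of products
in \cite{HK12} are thus not needed, and neither is \cite{HS13}. What we use
instead are textbook properties of $U$, all stated in Section
\ref{sec:prelim}. The main ones are the PBW theorem, the nondegeneracy of the
pairing of $U^-$ with $U^+$, and a formula for tensor products of
$U_q(\mathfrak{sl}_2)$-modules.

Several ideas are taken from earlier work. The reduction to pairs $(v,w)$, the
symmetry $S\circ\omega$, and the transport of subalgebras along a maximal
chain of Lusztig automorphisms come from \cite{HK12}. Reflecting coideal
subalgebras is the method of \cite{HS13}, and Lemma \ref{lem:twist} is a
version of it for the whole of $U$. The tensor product formula is due to
Kirillov and Reshetikhin \cite{KR90} and to Levendorski\u{\i} and Soibelman
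\cite{LS90}, and it has long been used to compute coproducts of root vectors.
Proposition \ref{prop:triang} and Lemma \ref{lem:cell} are known, and we
include their proofs so that the argument is complete. The results of
\cite{HS13} on general Nichols algebras lie outside the scope of this paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized enveloping algebras}
Let $\gfrak$ be a finite-dimensional complex semisimple Lie algebra with root
system $\Phi=\Phi^+\cup\Phi^-$, simple roots $\Pi$ and Weyl group $W$. The
lattice $Q=\Z\Pi$ is ordered by $\mu\le\nu$ if $\nu-\mu\in\N_0\Pi$. For
$J\subseteq\Pi$ put $\Phi_J=\Phi\cap\Z J$ and
$\Phi_J^\pm=\Phi_J\cap\Phi^\pm$. The parabolic subgroup $W_J$ permutes
$\Phi^+\setminus\Phi_J$, and its longest element $w_J$ is an involution which
exchanges $\Phi_J^+$ and $\Phi_J^-$. For $w\in W$ put
$\Phi^+(w)=\Phi^+\cap w\Phi^-$. The weak order is defined by $v\le_R w$ if
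$\ell(w)=\ell(v)+\ell(v^{-1}w)$. By \cite[Proposition 3.1.3]{BB05},
\begin{equation}\label{eq:weak}
  v\le_R w\quad\Longleftrightarrow\quad\Phi^+(v)\subseteq\Phi^+(w).
\end{equation}
In particular, $\Phi^+(w)$ determines $w$.

Let $k$ be a field and let $q\in k^\times$ not be a root of unity. We use the
Hopf algebra $U=U_q(\gfrak)$ over $k$ of \cite[Chapter 4]{Jan96}, with
generators $E_\al,F_\al$ ($\al\in\Pi$) and group-like elements $K_\lambda$
($\lambda\in Q$), antipode $S$, and coproduct
\begin{equation}\label{eq:coproduct}
  \Delta(E_\al)=E_\al\ot1+K_\al\ot E_\al,\qquad
  \Delta(F_\al)=F_\al\ot K_\al^{-1}+1\ot F_\al .
\end{equation}
As usual $q_\al=q^{(\al,\al)/2}$. The $E_\al$, the $F_\al$ and the $K_\lambda$
generate subalgebras $U^+$, $U^-$ and $U^0$, respectively, and $\Up=U^0U^+$
and $\Um=U^-U^0$ are Hopf subalgebras. For $I\subseteq\Pi$ let $U^+_I$ be the
subalgebra generated by the $E_\al$ with $\al\in I$. The algebra $U$ is
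$Q$-graded, with $E_\al$, $F_\al$, $K_\lambda$ of weight $\al$, $-\al$, $0$.
The \emph{weights} of a graded subspace $V$ are the $\mu\in Q$ with
$V_\mu\neq0$. Products of subspaces are understood as linear spans. A
\emph{module} will always be a finite-dimensional $U$-module which is a direct
sum of weight spaces of type $1$. We need the following facts.

\begin{itemize}
\item[(U1)] Multiplication identifies both $U^-\ot U^0\ot U^+$ and
  $U^+\ot U^0\ot U^-$ with $U$ \cite[4.21]{Jan96}.
\item[(U2)] For $e\in U^+_\mu$ and $\al\in\Pi$, write the components of
  $\Delta(e)$ in $U\ot U_\al$ and in $U_\al\ot U$ as
  $r_\al(e)K_\al\ot E_\al$ and $E_\al K_{\mu-\al}\ot r'_\al(e)$. Then
  $r_\al(e),r'_\al(e)\in U^+_{\mu-\al}$, and by \cite[6.14, 6.17]{Jan96}
  \[
    (q_\al-q_\al^{-1})(eF_\al-F_\al e)=r_\al(e)K_\al-K_\al^{-1}r'_\al(e).
  \]
\item[(U3)] There are nondegenerate pairings
  $\langle\,,\rangle:U^-_{-\mu}\times U^+_\mu\to k$ and scalars
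  $b_\al\in k^\times$ such that
  $\langle fF_\al,e\rangle=b_\al\langle f,r_\al(e)\rangle$ and
  $\langle F_\al f,e\rangle=b_\al\langle f,r'_\al(e)\rangle$
  \cite[6.14, 8.30]{Jan96}.
\item[(U4)] An element of $U$ which annihilates all modules is zero
  \cite[5.11]{Jan96}.
\end{itemize}

A subspace $C\subseteq U$ is a right coideal if $\Delta(C)\subseteq C\ot U$.
Sums, products and intersections of right coideals are right coideals. We
write $\cK$ for the set of homogeneous right coideal subalgebras of $U$. Every
$C\in\cK$ is graded, because it is stable under conjugation by the $K_\lambda$
and $q$ is not a root of unity. The invariant of $C$ that we will compute is
\[
  \Psi(C)=\{\beta\in\Phi^+\mid
  \text{$\beta$ and $-\beta$ are weights of $C$}\}.
\]

\subsection{The triangular decomposition}
The next result is due to Letzter \cite[Section 4]{Let02} and Kharchenko
\cite{Kha10}. The proof is essentially that of \cite[Proposition 2.1]{HK12}.

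\begin{prop}\label{prop:triang}
  Every $C\in\cK$ satisfies $C=(C\cap U^-)\,U^0\,(C\cap U^+)$.
\end{prop}

\begin{proof}
Let $f\in U^-_{-\mu}$ and $e\in U^+_\nu$. By \eqref{eq:coproduct}, the weights
in the second tensor factor of $\Delta(fK_\lambda e)$ lie between $-\mu$ and
$\nu$, and the terms for these two extreme weights are
$K_\lambda e\ot fK_\lambda$ and $fK_{\lambda+\nu}\ot K_{\lambda-\mu}e$.

Decompose a nonzero weight vector $c\in C$ along
$U=\bigoplus U^-_{-\mu}K_\lambda U^+_\nu$. All its components have the same
value of $\nu-\mu$, so there is a nonzero one for which both $\mu$ and $\nu$
are maximal. Write it as $\sum_i f_iK_\lambda e_i$ with linearly independent
$f_i\in U^-_{-\mu}$ and linearly independent $e_i\in U^+_\nu$. By maximality,
the components of $\Delta(c)$ in $U\ot U^-_{-\mu}K_\lambda$ and in
$U\ot K_{\lambda-\mu}U^+_\nu$ are
\[
  \sum_i K_\lambda e_i\ot f_iK_\lambda\qquad\text{and}\qquad
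  \sum_i f_iK_{\lambda+\nu}\ot K_{\lambda-\mu}e_i .
\]
Both lie in $C\ot U$, so all $e_i$ and $f_i$ lie in $C$. Subtract
$\sum_i f_iK_\lambda e_i$ from $c$ and use induction on the number of nonzero
components.
\end{proof}

The following lemma recognizes the members of $\cK$ which lie between a
parabolic subalgebra $\Um U_I^+$ and its Levi factor.

\begin{lem}\label{lem:parabolic}
  Let $D\in\cK$ and $I=\{\al\in\Pi\mid E_\al\in D\}$. If $F_\al\in D$ for all
  $\al\in I$, then $D\subseteq\Um U^+_I$ and $\Psi(D)=\Phi_I^+$.
\end{lem}

\begin{proof}
As $D\in\cK$, the space $D\cap U^+$ is stable under $r_\al$ for all
$\al\in\Pi$. By (U2) it is then stable under $r'_\al$ for all $\al\in I$. Let
$0\neq e\in D\cap U^+_\mu$. By (U3) there are simple roots
$\gamma_1,\dots,\gamma_n$ with sum $\mu$ such that
$\langle F_{\gamma_1}\cdots F_{\gamma_n},e\rangle\neq0$. Suppose that
$\gamma_i\notin I$ for some $i$, and take the least such $i$. Then
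\[
  r_{\gamma_{i+1}}\cdots r_{\gamma_n}\,
  r'_{\gamma_{i-1}}\cdots r'_{\gamma_1}(e)\in D\cap kE_{\gamma_i},
\]
and by (U3) this element pairs nontrivially with $F_{\gamma_i}$. Hence
$E_{\gamma_i}\in D$, a contradiction. Therefore $\mu\in\N_0I$ and
$e\in U_I^+$. Proposition \ref{prop:triang} now gives $D\subseteq\Um U_I^+$,
whence $\Psi(D)\subseteq\Phi_I^+$. Conversely, for $\beta\in\Phi_I^+$ the
nonzero spaces $U^+_\beta$ and $U^-_{-\beta}$ are contained in $D$.
\end{proof}

\subsection{Lusztig automorphisms and right coideals}
For $\al\in\Pi$ let $T_\al$ be the algebra automorphism of $U$ from
\cite[8.14]{Jan96}, which is $T''_{i,1}$ in \cite{Lus93}. It satisfies
\begin{equation}\label{eq:T}
  T_\al(U^0)=U^0,\qquad T_\al(U_\mu)=U_{s_\al\mu},\qquad
  T_\al^{-1}(E_\al)=-K_\al^{-1}F_\al .
\end{equation}
Fix $\al$. Lusztig's corresponding operator $T_M$ on a module $M$ is
invertible, and $T_M(am)=T_\al(a)T_M(m)$ for $a\in U$ and $m\in M$
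\cite[8.6, 8.13]{Jan96}. For two modules $M,N$ one has
\begin{equation}\label{eq:tensor}
  T_{M\ot N}=(T_M\ot T_N)\circ\sum_{n\ge0}c_n\,F_\al^n\ot E_\al^n,
  \qquad
  c_n=q_\al^{n(n-1)/2}\,\frac{(q_\al-q_\al^{-1})^n}{[n]_{q_\al}!},
\end{equation}
see \cite[Proposition 5.3.4]{Lus93}. The parameter is an indeterminate in that
reference, but this is no restriction. Indeed, \eqref{eq:tensor} involves only
the copy of $U_{q_\al}(\mathfrak{sl}_2)$ attached to $\al$, over which $M$ and
$N$ are semisimple \cite[2.9]{Jan96}. For two simple summands, with their
divided power bases, it is an identity between matrices of integral Laurent
polynomials in the parameter, and so it specializes to $k$. Of the
coefficients we only need to know that $c_0=1$.

\begin{lem}\label{lem:twist}
  Let $C$ be a subalgebra of $U$ containing $F_\al$. Then $C$ is a right
  coideal if and only if $T_\al(C)$ is a right coideal.
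\end{lem}

\begin{proof}
Put $\Delta'=(T_\al^{-1}\ot T_\al^{-1})\circ\Delta\circ T_\al$, so that
$T_\al(C)$ is a right coideal if and only if $\Delta'(C)\subseteq C\ot U$. For
a module $N$ with representation $\pi_N$ let
\[
  L_N=\sum_{n\ge0}c_n\,F_\al^n\ot\pi_N(E_\al)^n .
\]
The sum is finite and $L_N-1$ is nilpotent, so $L_N$ is a unit of the algebra
$C\ot\End(N)$. For $a\in U$ we have
\[
  (\id\ot\pi_N)\Delta'(a)=L_N\cdot(\id\ot\pi_N)\Delta(a)\cdot L_N^{-1}
\]
in $U\ot\End(N)$. This follows from (U4), since by \eqref{eq:tensor} the two
sides act in the same way on $M\ot N$ for every module $M$. Again by (U4), an
element $z\in U\ot U$ lies in $C\ot U$ if and only if
$(\id\ot\pi_N)(z)\in C\ot\End(N)$ for all $N$. Hence $\Delta'(a)\in C\ot U$ if
and only if $\Delta(a)\in C\ot U$.
\end{proof}

\subsection{Intersections with $\Up$}
Given a reduced expression $w=s_{\al_1}\cdots s_{\al_t}$, put
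$\beta_i=s_{\al_1}\cdots s_{\al_{i-1}}\al_i$ and
$E_{\beta_i}=T_{\al_1}\cdots T_{\al_{i-1}}(E_{\al_i})$, so that
$\Phi^+(w)=\{\beta_1,\dots,\beta_t\}$. Let $T_w=T_{\al_1}\cdots T_{\al_t}$,
and let $U^+[w]$ be the span of the monomials
$E_{\beta_t}^{n_t}\cdots E_{\beta_1}^{n_1}$ with $n_i\in\N_0$. We recall two
more facts.
\begin{itemize}
\item[(U5)] Both $T_w$ and $U^+[w]$ depend only on $w$. One has
  $U^+[w]\subseteq U^+$, with equality for the longest element $w_0$ of $W$
  \cite[8.18--8.24]{Jan96}.
\item[(U6)] For $1\le i\le t$ one has
  $T_{\al_t}^{-1}\cdots T_{\al_{i+1}}^{-1}(F_{\al_i})\in U^-$. This is
  \cite[8.20]{Jan96} combined with the symmetries
  \cite[8.14(9), 8.18(6)]{Jan96}.
\end{itemize}
We abbreviate $C^+[w]=U^+[w]U^0$. The following description of this space is
well known, see for instance \cite{BG17}.

\begin{lem}\label{lem:cell}
  For all $w\in W$ one has $C^+[w]=\Up\cap T_w(\Um)$.
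\end{lem}

\begin{proof}
By \eqref{eq:T} and (U6), all $T_w^{-1}(E_{\beta_i})$ lie in $\Um$. Hence
$V=T_w^{-1}(C^+[w])$ is contained in $\Um$. Extending the reduced expression
of $w$ to one of $w_0$ gives $\Up=T_w(U^+[w^{-1}w_0])\,C^+[w]$ by (U5).
Therefore
\[
  V\subseteq T_w^{-1}(\Up)\cap\Um\subseteq U^+V\cap\Um=V,
\]
where the last equality holds by (U1).
\end{proof}

The lemma and the presence of the root vectors $E_{\beta_i}$ show that
\begin{equation}\label{eq:roots}
  \{\beta\in\Phi\mid\text{$\beta$ is a weight of $C^+[w]$}\}=\Phi^+(w).
\end{equation}
In particular, $C^+[w]$ determines $w$.

\begin{cor}\label{cor:twist}
  Let $w\in W$. A subalgebra $C$ of $U$ containing $C^+[w]$ is a right coideal
  if and only if $T_w^{-1}(C)$ is. Moreover, $C^+[w]\in\cK$.
\end{cor}

\begin{proof}
Let $C_i=T_{\al_i}^{-1}\cdots T_{\al_1}^{-1}(C)$ for $0\le i\le t$. For
$i\ge1$, the relation $E_{\beta_i}\in C$ gives $F_{\al_i}\in C_i$ by
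\eqref{eq:T}. By Lemma \ref{lem:twist}, $C_i$ is a right coideal if and only
if $C_{i-1}$ is. This proves the first claim. Applied to $C=T_w(\Um)$ it shows
that $T_w(\Um)\in\cK$, and so $C^+[w]\in\cK$ by Lemma \ref{lem:cell}.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:key}
  For every $C\in\cK$ there exist $w\in W$ and $I\subseteq\Pi$ such that
  \[
    \Psi(C)=w\Phi_I^-\qquad\text{and}\qquad C\cap\Up=C^+[w].
  \]
\end{prop}

\begin{proof}
Choose $w$ of maximal length with $C^+[w]\subseteq C$. By Corollary
\ref{cor:twist}, $D=T_w^{-1}(C)$ belongs to $\cK$. Let
$I=\{\al\in\Pi\mid E_\al\in D\}$ and let $\al\in I$, so that
$T_w(E_\al)\in C$. If $w\al$ were positive, then $C$ would contain all root
vectors of the longer element $ws_\al$, contrary to the choice of $w$. Thus
$w\al$ is negative, and $w$ has a reduced expression with $\al_t=\al$. For
this expression
\[
  -K_\al^{-1}F_\al=T_w^{-1}(E_{\beta_t})\in D .
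\]
Hence Lemma \ref{lem:parabolic} applies and gives $D\subseteq\Um U_I^+$ and
$\Psi(D)=\Phi_I^+$. As $wI\subseteq\Phi^-$, we obtain
$\Psi(C)=\Phi^+\cap w\Phi_I=w\Phi_I^-$.

To prove the second equality we may replace $C$ by $C\cap\Up$, which does not
affect the choice of $w$. Then $\Psi(C)$ is empty, so $I$ is empty and
$D\subseteq\Um$. Thus $C\subseteq\Up\cap T_w(\Um)=C^+[w]$.
\end{proof}

\begin{rema}
  By Corollary \ref{cor:twist}, Proposition \ref{prop:key}, \eqref{eq:weak}
  and \eqref{eq:roots}, the map $w\mapsto C^+[w]$ is an order preserving
  bijection from $(W,\le_R)$ onto $\{C\in\cK\mid C\subseteq\Up\}$. This is
  \cite[Theorem 7.3]{HS13}.
\end{rema}

\subsection{Intersections with $\Um$}
Let $\omega$ be the algebra automorphism of $U$ which exchanges $E_\al$ with
$F_\al$ and inverts $K_\al$, and put $U^-[v]=\omega(U^+[v])$. Both $\omega$
and $S$ reverse the coproduct. Hence $\sigma=S\circ\omega$ is a coalgebra
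automorphism and an algebra antiautomorphism. The formulas
\[
  \sigma(E_\al)=-F_\al K_\al,\qquad\sigma(F_\al)=-K_\al^{-1}E_\al,\qquad
  \sigma(K_\al)=K_\al
\]
show that $\sigma^2=\id$, $\sigma(U_\mu)=U_{-\mu}$ and $\sigma(\Up)=\Um$.
Thus $\sigma$ permutes $\cK$, and $\Psi(\sigma(C))=\Psi(C)$. Put
\[
  C^-[v]=\sigma(C^+[v])=S(U^-[v])U^0\in\cK .
\]
For $C\in\cK$, Proposition \ref{prop:key} applied to $\sigma(C)$ yields
$v\in W$ and $J\subseteq\Pi$ with
\begin{equation}\label{eq:keyminus}
  \Psi(C)=v\Phi_J^-\qquad\text{and}\qquad C\cap\Um=C^-[v].
\end{equation}

\section{Compatible pairs of Weyl group elements}

\subsection{Classification}
For $v,w\in W$ consider the right coideal
\[
  C(v,w)=C^-[v]\,C^+[w]=S(U^-[v])\,U^+[w]\,U^0 ,
\]
and let $A(W)$ be the set of pairs $(v,w)$ for which it is a subalgebra. We
have $C(v,w)=C^-[v]U^+[w]$ and $\sigma(C(v,w))=C(w,v)$. Hence (U1) gives
\begin{equation}\label{eq:halves}
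  C(v,w)\cap\Um=C^-[v],\qquad C(v,w)\cap\Up=C^+[w].
\end{equation}

\begin{prop}\label{prop:pairs}
  The map $A(W)\to\cK$, $(v,w)\mapsto C(v,w)$, is bijective.
\end{prop}

\begin{proof}
It is injective by \eqref{eq:halves} and \eqref{eq:roots}. It is surjective by
Propositions \ref{prop:triang} and \ref{prop:key} and by \eqref{eq:keyminus}.
\end{proof}

Membership in $A(W)$ can be decided from the set of roots
\[
  R(v,w)=\Phi^+(w)\cup(-\Phi^+(v)).
\]
Note that all its elements are weights of $C(v,w)$.

\begin{prop}\label{prop:criterion}
  For $v,w\in W$ the following are equivalent.
  \begin{enumerate}
  \item $(v,w)\in A(W)$.
  \item There exist $I,J\subseteq\Pi$ such that
    \begin{equation}\label{eq:compatible}
      \Phi^+(v)\cap\Phi^+(w)=v\Phi_J^-=w\Phi_I^- .
    \end{equation}
  \item Every root which is a sum of elements of $R(v,w)$, with repetitions
    allowed, lies in $R(v,w)$.
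  \end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $C=C(v,w)$. By \eqref{eq:halves}, the Weyl group
elements attached to $C$ in \eqref{eq:keyminus} and in Proposition
\ref{prop:key} are $v$ and $w$. Thus $\Psi(C)=v\Phi_J^-=w\Phi_I^-$ for some
$I,J\subseteq\Pi$. As $\Psi(C)$ consists of positive roots, it is contained in
$\Phi^+(v)\cap\Phi^+(w)$. The opposite inclusion holds because the elements of
$R(v,w)$ are weights of $C$.

(2)$\Rightarrow$(3). The element $w^{-1}$ maps $\Phi^+(w)$ and
$-(\Phi^+(v)\setminus\Phi^+(w))$ into $\Phi^-$. By \eqref{eq:compatible} it
maps the rest of $R(v,w)$ onto $\Phi_I^+$. Let $\beta\in\Phi^+$ be a sum of
elements of $R(v,w)$. Then $w^{-1}\beta\in\N_0I-\N_0\Pi$, so the root
$w^{-1}\beta$ is negative or lies in $\Phi_I^+$. The second case is excluded
by $w\Phi_I^+\subseteq\Phi^-$. Hence $\beta\in\Phi^+(w)$. The claim for
negative roots follows by exchanging $v$ and $w$, since $R(w,v)=-R(v,w)$.

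(3)$\Rightarrow$(1). The algebra $C$ generated by $C(v,w)$ belongs to $\cK$,
so $C=C(v',w')$ for some $(v',w')\in A(W)$. By \eqref{eq:halves} and
\eqref{eq:roots} we have $R(v,w)\subseteq R(v',w')$. On the other hand, $C$ is
generated by $U^0$ and by vectors with weights in $R(v,w)$. Every element of
$R(v',w')$ is a weight of $C$, and hence a sum of elements of $R(v,w)$. Now
(3) gives $R(v',w')=R(v,w)$, that is, $(v',w')=(v,w)$.
\end{proof}

It remains to express \eqref{eq:compatible} in the parameters of \cite{HK12}.
Let $B(W)$ be the set of triples $(x,u,J)$ with $x,u\in W$,
$J\subseteq\Pi\cap x\Pi$ and $u^{-1}\le_R x$.

\begin{lem}\label{lem:triples}
  Let $x,u\in W$ and $J\subseteq\Pi$, and put $v=uw_J$ and $w=vx$. Then
  \eqref{eq:compatible} holds for this $J$ and some $I\subseteq\Pi$ if and
  only if $(x,u,J)\in B(W)$.
\end{lem}

\begin{proof}
Put $X=\Phi^+\cap x\Phi^+=\Phi^+\setminus\Phi^+(x)$. Applying $-v^{-1}$ turns
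\eqref{eq:compatible} into
\begin{equation}\label{eq:translated}
  \{\gamma\in X\mid v\gamma\in\Phi^-\}=\Phi_J^+=x\Phi_I^+ .
\end{equation}
A positive system and its basis determine each other, so the second equality
means that $J=xI$. Such an $I$ exists if and only if $J\subseteq\Pi\cap x\Pi$.
Assume that this is the case. Then $X$ is the disjoint union of $\Phi_J^+$ and
\[
  Y=(\Phi^+\setminus\Phi_J)\cap x(\Phi^+\setminus\Phi_I),
\]
and $Y$ is stable under $W_J=xW_Ix^{-1}$. The first equality in
\eqref{eq:translated} says that $v$ maps $\Phi_J^-\cup Y=w_JX$ into $\Phi^+$,
that is, $uX\subseteq\Phi^+$. This is equivalent to
$\Phi^+(u^{-1})\subseteq\Phi^+(x)$, and by \eqref{eq:weak} to
$u^{-1}\le_R x$.
\end{proof}

\begin{thm}[Heckenberger--Kolb]\label{thm:main}
  The assignment $(x,u,J)\mapsto(uw_J,uw_Jx)$ maps $B(W)$ bijectively onto
  $A(W)$. Consequently,
  \[
    (x,u,J)\longmapsto S(U^-[uw_J])\,U^+[uw_Jx]\,U^0
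  \]
  is a bijection from $B(W)$ onto the set of homogeneous right coideal
  subalgebras of $U$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:triples} and Proposition \ref{prop:criterion} the image of
$B(W)$ lies in $A(W)$. Let $(v,w)\in A(W)$. By Lemma \ref{lem:triples} its
preimages are the triples $(v^{-1}w,vw_J,J)$ for which \eqref{eq:compatible}
holds with some $I$. Such a $J$ exists by Proposition \ref{prop:criterion},
and it is unique because \eqref{eq:compatible} determines $\Phi_J^-$. The
second claim follows from Proposition \ref{prop:pairs}.
\end{proof}

\subsection{Calculations in rank two}
As an illustration we count the solutions of \eqref{eq:compatible} when
$\gfrak$ has rank two. List the $m$ positive roots in angular order. The sets
$\Phi^+(w)$ are the initial and the terminal segments of this list, $2m$ in
all.

For $J=\emptyset$ the two segments $\Phi^+(v)$ and $\Phi^+(w)$ have to be
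disjoint. This gives $4m-1$ pairs with an empty member and $m(m-1)$ further
pairs. For $|J|=1$ they have to meet in a single root, whose removal from
either leaves an initial or terminal segment. This gives the two pairs
$(s_\al,s_\al)$, and $2m$ pairs formed by an initial and a terminal segment
whose lengths add up to $m+1$. For $J=\Pi$ there is only $(w_0,w_0)$. Hence
\[
  |\cK|=m^2+5m+2 .
\]
The values $26$, $38$ and $68$ for the types $A_2$, $B_2$ and $G_2$ agree with
those found in \cite{HK12}.

\begin{thebibliography}{DKP95}

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad.
Texts in Math., vol.~231, Springer, New York, 2005.

\bibitem[BG17]{BG17}
A.~Berenstein and J.~Greenstein, \emph{Double canonical bases}, Adv. Math.
\textbf{316} (2017), 381--468.

\bibitem[DKP95]{DKP95}
C.~De Concini, V.~G. Kac, and C.~Procesi, \emph{Some quantum analogues of
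solvable Lie groups}, Geometry and analysis (Bombay, 1992), Tata Inst. Fund.
Res., Bombay, 1995, pp.~41--65.

\bibitem[HK12]{HK12}
I.~Heckenberger and S.~Kolb, \emph{Homogeneous right coideal subalgebras of
quantized enveloping algebras}, Bull. London Math. Soc. \textbf{44} (2012),
837--848; arXiv:1109.3986.

\bibitem[HS13]{HS13}
I.~Heckenberger and H.-J. Schneider, \emph{Right coideal subalgebras of
Nichols algebras and the Duflo order on the Weyl groupoid}, Israel J. Math.
\textbf{197} (2013), 139--187; arXiv:0909.0293.

\bibitem[Jan96]{Jan96}
J.~C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math., vol.~6,
Amer. Math. Soc., Providence, RI, 1996.

\bibitem[Kha10]{Kha10}
V.~K. Kharchenko, \emph{Triangular decomposition of right coideal
subalgebras}, J. Algebra \textbf{324} (2010), 3048--3089.

\bibitem[Kha11]{Kha11}
V.~K. Kharchenko, \emph{Right coideal subalgebras of
$U_q^+(\mathfrak{so}_{2n+1})$}, J. Eur. Math. Soc. \textbf{13} (2011),
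1677--1735.

\bibitem[KR90]{KR90}
A.~N. Kirillov and N.~Reshetikhin, \emph{$q$-Weyl group and a multiplicative
formula for universal $R$-matrices}, Comm. Math. Phys. \textbf{134} (1990),
421--431.

\bibitem[KS08]{KS08}
V.~K. Kharchenko and A.~V. Lara Sagahon, \emph{Right coideal subalgebras in
$U_q(\mathfrak{sl}_{n+1})$}, J. Algebra \textbf{319} (2008), 2571--2625.

\bibitem[Let02]{Let02}
G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, New
directions in Hopf algebras, MSRI Publ., vol.~43, Cambridge Univ. Press,
Cambridge, 2002, pp.~117--166.

\bibitem[LS90]{LS90}
S.~Z. Levendorski\u{\i} and Ya.~S. Soibelman, \emph{Some applications of the
quantum Weyl groups}, J. Geom. Phys. \textbf{7} (1990), 241--254.

\bibitem[Lus93]{Lus93}
G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math., vol.~110,
Birkh\"auser, Boston, 1993.

\bibitem[LV19]{LV19}
S.~Lentner and K.~Vocke, \emph{On Borel subalgebras of quantum groups},
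arXiv:1905.05867 (2019).

\bibitem[Voc18]{Voc18}
K.~Vocke, \emph{On right coideal subalgebras of quantum groups},
arXiv:1804.10007 (2018).

\end{thebibliography}

\end{document}
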